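# Two-loop high energy behaviour of $\gamma\gamma\to f\bar f$ in SM and MSSM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the two-loop logarithms of the $\gamma\gamma\to f\bar f$ helicity amplitudes, normalized to the form factor of $f$, in SM and MSSM. One closed formula resums the four leading series of logarithms, with the full angular dependence and with the Yukawa and strong couplings. The main new ingredient is the two-loop rapidity anomalous dimension of the photon leg, which we compute for arbitrary $Z$, Higgs, top and superpartner masses. For degenerate gauge bosons our computation reproduces the known $SU(2)$ results.

## I. Introduction

At a multi-TeV photon collider the weak corrections to $\gamma\gamma\to f\bar f$ would far exceed the experimental errors. Layssac and Renard [1] computed their one-loop logarithms in the Standard Model (SM) and in its minimal supersymmetric extension (MSSM); see [2] for the full one-loop SM result. They found effects of $-13\%$ to $-42\%$ at 3 TeV. They left open the higher orders, in particular those of the large angular dependent terms.

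Write the $n$-loop terms as $\alpha^n\ln^{2n-k}(s/M_W^2)$. The present situation is as follows.

- The series $k=0,1$ are known in SM, angular terms included [3], and have been automated at two loops [4]. They are also known in MSSM [5].
- The series $k=2$ is known for $W$ pairs [6]. For other SM processes it follows from the effective theory of [7–10] and a one-loop hard amplitude.
- The series $k=3$ contains the two-loop single logarithm, which depends on the details of symmetry breaking. It was obtained for four-fermion processes from an $SU(2)$ model with degenerate gauge bosons [11]. The two-loop collinear matching needed in the actual electroweak theory is listed as unknown in [12], and we know of no later computation.

The purpose of this paper is to reach $k=3$ for $\gamma\gamma\to f\bar f$ in both models, with no expansion in mass ratios or in the weak angle. To our knowledge this accuracy has not been reached before with external gauge bosons, nor for any MSSM process. As in [11], we factor out the process independent fermion form factor, which carries the QED and QCD infrared singularities. We do not recompute its own two-loop single logarithm.

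Section II gives the resummed amplitudes and the origin of each factor. Section III gives the two-loop terms and their consequences, and Section IV concludes. The hard amplitudes are listed in Appendix A and derived in Appendix B. The two-loop computation is in Appendix C.

## II. Dynamical contents of $\gamma\gamma\to f\bar f$ beyond one loop

We use the helicity amplitudes $F_{\lambda,\lambda',\tau,-\tau}$ at fixed angle. Power corrections and flavour mixing are neglected. Let $x=-t/s$, $y=-u/s$ and

$$L=\ln\frac{s}{M_W^2}-i\pi,\quad L_t=\ln x+i\pi,\quad L_u=\ln y+i\pi,\quad L_\pm=L_t\pm L_u .$$

The chiral fermion has charge $Q_f=I_3+Y$ and isospin $I$. The $\overline{\rm MS}$ gauge couplings of the model are $a=g^2/16\pi^2$ and, similarly, $a'$ and $a_s$. Let $T_\psi$ and $T_\phi$ be the total $SU(2)$ indices of the Weyl fermions and complex scalars. With $C_A=2$, define

$$b_0=\tfrac{11}{3}C_A-\tfrac23T_\psi-\tfrac13T_\phi,\quad K=\left(\tfrac{67}{9}-2\zeta_2\right)C_A-\tfrac{10}{9}T_\psi-\tfrac89T_\phi,\quad n_0=C_A-T_\psi+T_\phi .$$

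A parameter $\chi$ distinguishes the two models:

| | $\chi$ | $T_\psi$ | $T_\phi$ | $b_0$ | $K+4\zeta_2$ | $n_0$ |
|---|---|---|---|---|---|---|
| SM | 1 | 6 | 1/2 | 19/6 | 70/9 | −7/2 |
| MSSM | 0 | 9 | 7 | −1 | −4/3 | 0 |

Let $F^B$ be the Born amplitude for $\lambda=-\lambda'=2\tau$, of modulus $8\pi\alpha(0)Q_f^2\cot(\theta/2)$. Let $\mathcal F_f(s)$ be the on-shell form factor of $f$ for a gauge singlet vector current, without the diagrams in which the current enters a closed loop. Our result is

$$F_{2\tau,-2\tau,\tau,-\tau}=F^B\,\mathcal F_f\,\mathcal A,\qquad
\mathcal A=\frac1{Q_f^2}\Big[h_0+2I_3\,z\,e^{-\xi L_+}h_1+\frac{z^2}{4}\,(U_1h_++U_2h_-)\Big].\tag{2.1}$$

The one-loop hard functions $h$ are given in Appendix A, with couplings taken at $\mu^2=-s$. For right-handed fermions $U_1=1$ and $U_2=0$. For left-handed ones, with $R^2=L_+^2/4+2L_-^2$,

$$U_1=e^{-\xi L_+/2}\Big[\cosh\xi R+\frac{L_+}{2R}\sinh\xi R\Big],\qquad U_2=-2L_-\,e^{-\xi L_+/2}\,\frac{\sinh\xi R}{R}.\tag{2.2}$$

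The large logarithms are contained in

$$\xi(L)=2\int_0^Ld\ell\,(a+Ka^2),\qquad \ln z=-\int_0^Ld\ell\,\xi(\ell)+\kappa\,a^2L,\tag{2.3}$$

where $a$ runs at two loops and is taken at $\mu^2=M_W^2e^\ell$ in the first integral. The constant is

$$\kappa=-\tfrac23n_0-2\zeta_2b_0-8\zeta_3+4\big[c_W^2\,\Phi(M_Z^2/M_W^2)+s_W^2\,\Phi(0)\big]+2J .\tag{2.4}$$

The function $\Phi$ is given in (C.6). All other masses enter through

$$J=\int_1^\infty\frac{dq}{q}\,\big[\Pi(q)-\Pi_\infty(q)\big],\qquad
a\,\Pi(q)=\frac{\Sigma^W_T(p^2)-{\rm Re}\,\Sigma^W_T(M_W^2)}{p^2-M_W^2},\tag{2.5}$$

with $q=1-p^2/M_W^2$. Here $\Sigma_T^W$ is the known one-loop $W$ self-energy in the 't Hooft–Feynman gauge [15], with inverse propagator $p^2-M_W^2+\Sigma_T^W$. The subtraction $\Pi_\infty$ is the large $q$ asymptote of $\Pi$, linear in $\ln q$.

Bose symmetry gives $F_{-2\tau,2\tau,\tau,-\tau}(\theta)=-F_{2\tau,-2\tau,\tau,-\tau}(\pi-\theta)$. The amplitudes with $\lambda=\lambda'$ follow from (2.1) by replacing $h$ with $\tan(\theta/2)\,\tilde h$, see (A.4).

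**These formulas give every term $\alpha^nL^{2n-k}$ of $\mathcal A$ with $k\le3$**, where $\alpha$ stands for any coupling. We now derive them.

**Published inputs**

(i) We use the factorization theorem of [7,8]. The amplitude is the hard amplitude $H$ of the massless unbroken theory, evolved down to $\mu=M_W$, times a soft matrix and one collinear factor per leg.

At that scale the soft matrix has no large logarithm, and its one-loop part due to a boson $V$ is proportional to $\ln(M_V^2/\mu^2)$. The logarithm of each collinear factor is linear in $L$. Its process independent slope is one half of the rapidity anomalous dimension $\gamma_R$. These statements rest on the eikonal couplings of the gauge bosons, which superpartners do not modify, and we use them in both models.

(ii) Through two loops [13], $dH/d\ln\mu=\Gamma H$, with

$$\Gamma=\sum_{i<j}T_i\cdot T_j\,\gamma_c\ln\frac{\mu^2}{-s_{ij}}+\sum_i\gamma^i ,\tag{2.6}$$

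summed over the gauge groups. For $SU(2)$, $\gamma_c=4a(1+Ka)$ and

$$\gamma^W-\frac{d\ln g}{d\ln\mu}=a^2C_A\Big[-\tfrac{386}{27}C_A+\tfrac{38}{27}T_\psi+\tfrac{70}{27}T_\phi+\zeta_2b_0+2\zeta_3C_A\Big].\tag{2.7}$$

The scalar term is read from the adjoint scalar terms of [14]. At this order the other couplings enter $\gamma^W$ only through the $W$ self-energy, so they cancel in (2.7).

**Angular dependent terms**

Each photon enters the hard process as a $B$ or a $W^3$. In units of the Born amplitude for unit charge, we write the $BB$, $WB$ and $WW$ hard amplitudes as

$$h_0,\qquad T^ah_1,\qquad \tfrac14\delta^{ab}h_++\tfrac i2\epsilon^{abc}T^ch_- .$$

Label the bosons 1, 2 and the fermions 3, 4. Isospin conservation turns the first sum in (2.6) into

$$-\frac{\gamma_c}{2}\sum_iT_i^2\ln\frac{\mu^2}{-s}-\gamma_c\,\Omega,\qquad \Omega=(T_1\!\cdot T_3+T_2\!\cdot T_4)L_t+(T_1\!\cdot T_4+T_2\!\cdot T_3)L_u .$$

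Only $SU(2)$ contributes to $\Omega$, so evolution from $\mu^2=-s$ to $M_W^2$ produces $e^{\xi\Omega}$. For $BB$, and for singlet fermions, $\Omega=0$. For $WB$ one has $T_1\cdot T_3=T_1\cdot T_4=-1$, hence $\Omega=-L_+$.

For $WW$ the coefficient of $L_t$ equals $-2$ on $t$-channel isospin $1/2$ and $+1$ on isospin $3/2$. The corresponding tensors are $T^aT^b$ and $T^bT^a+\frac13T^aT^b$. On $(h_+,h_-)$ this gives

$$\Omega=\begin{pmatrix}0&-2L_-\\-L_-&-L_+\end{pmatrix},$$

which is the matrix of [7,8] in our basis. The first row of $e^{\xi\Omega}$ is (2.2).

At $\mu=M_W$ the $W$ part of the one-loop soft matrix vanishes. The $Z$, the photon and the gluon connect only $f$ with $\bar f$, exactly as in $\mathcal F_f$. These exchanges therefore cancel in $\mathcal A$, as do the anomalous dimensions and collinear factors of the fermions.

**Photon legs**

The field $B$ has no gauge charge. Its anomalous dimension compensates the running of $g'$, and charge renormalization turns $g'$ times its collinear factor into $e(0)$. We call $e(0)\,z$ the corresponding product for $W^3$. The $T_i^2$ term above gives the integral in (2.3).

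At one loop and $\mu=M_W$, the $\gamma Z$ mixing at zero momentum vanishes, and the collinear factor adds only $-\zeta_2a(M_W)$ to $\ln z$. This is the transverse boson entry in Table I of [8], with $f_S(0,1)=2\zeta_2-1$ for a massless external state. The functions $h$ are defined with the usual loop factor $c_\Gamma$ removed. Returning to $\overline{\rm MS}$ adds $+\zeta_2a(\mu^2=-s)$ for each $W$ leg.

The coefficient $\kappa$ thus has three parts:

1. The two constants just described leave $-\zeta_2b_0a^2L$.
2. The collinear anomalous dimension gives $-L/2$ times (2.7).
3. The two-loop rapidity anomalous dimension (C.5), with $C=2$, gives $\gamma_R^{(2)}L/2$.

Their sum is (2.4).

The omitted ingredients are two-loop constants, the three-loop $\gamma_c$ (which starts at $\alpha^3L^2$) and terms with fewer logarithms. All have $k\ge4$. Since $k$ is additive in products, the stated accuracy follows.

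## III. Effects on the $\gamma\gamma\to f\bar f$ observables

**Two-loop terms**

From now on the couplings are taken at $M_W$. Let $\delta_0,\delta_1,\delta_\pm$ be the one-loop parts of $h_0/Q_f^2$, $2I_3h_1/Q_f^2$ and $h_\pm/4Q_f^2$. Put $\delta=\delta_0+\delta_1+\delta_+$, and let $\dot\delta$ be its derivative with respect to $\ln\mu^2$ through the couplings. With $r=I_3/Q_f$, define

$$\Theta_1=2r(1-r)L_++2r^2L_-\cos\theta,\qquad \Theta_2=\Theta_1+2r^2L_-\cos\theta,$$
$$\Theta_3=2r(1-r)L_+^2+2r^2L_-(L_-+L_+\cos\theta).$$

Expanding (2.1) gives

$$\mathcal A^{(1)}=-2ra\,L^2-2a\,\Theta_1L+\delta,\tag{3.1}$$

$$\begin{aligned}\mathcal A^{(2)}={}&r(1+r)\,a^2L^4+2\big(\tfrac13rb_0+\Theta_2\big)a^2L^3\\
&+\big[(2\Theta_3+b_0\Theta_1-2rK)\,a^2-a(\delta_1+2\delta_+)\big]L^2\\
&+\big[2(r\kappa-K\Theta_1)\,a^2-2a(L_+\delta_1+2L_-\delta_-)+\dot\delta\,\big]L+O(L^0).\end{aligned}\tag{3.2}$$

The logarithms in (3.1) are exactly those attributed to the $\gamma WW$ coupling in [1].

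**Angular distributions**

At fixed energy and fermion helicity, $\mathcal F_f$ cancels in normalized angular distributions and in photon polarization asymmetries. Their two-loop virtual logarithms are therefore completely determined here.

Absolute rates and sums over the fermion helicity also need $\mathcal F_f$. With $c_f$ and $w$ as in Appendix A, (2.6) gives the standard form

$$\mathcal F_f=\mathcal F_f^{\,0}\exp\Big\{\int_0^L d\ell\,\Big[(2+\chi)c_f-\big(1-\tfrac\chi2\big)w-\sum_GC_G\,\xi_G(\ell)\Big]+O(\alpha^2L)\Big\}.\tag{3.3}$$

Here the couplings run with $\ell$, $C_G$ is the Casimir of $f$ for the gauge group $G$, and $\xi_G$ is defined as in (2.3). The factor $\mathcal F_f^{\,0}$ contains the one-loop matching and the QED and QCD effects below $M_W$. The remainder $O(\alpha^2L)$ is given for light SM fermions in [11], within the approximations of that paper.

**Importance of Yukawa terms**

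A right-handed fermion has no $WW$ Born amplitude, but Yukawa boxes generate one, which is then damped by $z^2$. This produces the angular dependent double logarithm

$$\mathcal A^{(2)}_R=(2-\chi)\,\frac{a\,w}{4Q_f^2}\,\tan^2\frac\theta2\;(L_t^2+\pi^2)\,L^2+O(L).$$

It cannot be obtained by multiplying Born amplitudes by Sudakov factors. For $b_R$ in MSSM, $w=a\,m_b^2(1+\tan^2\beta)/M_W^2$. The one-loop logarithms of [1] make only the rate depend on $\tan\beta$. The two-loop ones also make the angular shape depend on it.

**Dependence on the spectrum**

For given couplings, masses other than $M_W$ enter (3.2) only through $\kappa$, which is the same for all $f$. In the SM limit $M_Z=M_H=M_W$ with massless fermions, Appendix C gives

$$\kappa=\frac73+\frac{5\pi^2}{18}-\frac{32}{3}\zeta_3+\frac{15\pi+26\,{\rm Cl}_2(\pi/3)}{\sqrt3}\simeq34.7 .$$

With this value, $2r\kappa a^2L$ at 3 TeV is about $0.2\%$ of the amplitude for $l_L$ and $0.5\%$ for $b_L$.

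If the superpartners and the second Higgs doublet have a common mass $M$, with $M_W^2\ll M^2\ll s$, then (C.7) gives

$$\kappa_{\rm MSSM}-\kappa_{\rm SM}=-\frac{25}{6}\ln^2\frac{M^2}{M_W^2}-\frac{164}{9}\ln\frac{M^2}{M_W^2}-\frac{1075}{27}+\frac{25\pi^2}{18}.$$

**Polarized photons**

The ratios $R_3$ and $R_{23}$ of [1] measure the interference of the $\lambda=\lambda'$ and $\lambda=-\lambda'$ amplitudes. In SM the one-loop $\lambda=\lambda'$ amplitudes contain no logarithm, not even of $t/s$. Equations (2.1) and (3.3) give all their two-loop logarithms. In MSSM they vanish, in agreement with the helicity conservation theorem [16].

## IV. Conclusions

Equation (2.1) extends the two one-loop logarithms of [1] to four series of logarithms at every order, in SM and in MSSM. It determines all the two-loop logarithms that depend on the angle or on the photon helicities. It also determines the angle independent ones that are not already in the fermion form factor. The two-loop sensitivity to symmetry breaking reduces to the one-dimensional integrals $\Phi$ and $J$.

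The result concerns virtual corrections at leading power and relies on the factorization theorem quoted in Section II. For absolute rates, the single two-loop logarithm of $\mathcal F_f$ with exact masses is still needed. Formula (C.3) applies to charged legs as well, but their QED singularities must be subtracted, and we have not done this.

## Appendix A: Hard amplitudes at one loop

Let $c_f=a'Y^2+aI(I+1)+a_sC_F$, with $C_F=4/3$ for quarks and $0$ for leptons. Let $a_{t,b}=a\,m_{t,b}^2/2M_W^2$. In MSSM, $a_t$ is multiplied by $1+\cot^2\beta$ and $a_b$ by $1+\tan^2\beta$.

Each Yukawa loop has a weight $w_i$, a fermion hypercharge $Y_i$ and a Higgs hypercharge $Y_i'=Y-Y_i$. We put $w=\sum_iw_i$.

| $f$ | $(w_i,Y_i)$ |
|---|---|
| $t_L,\ b_L$ | $(a_t,2/3)$ and $(a_b,-1/3)$ |
| $t_R$ | $(2a_t,1/6)$ |
| $b_R$ | $(2a_b,1/6)$ |

With $N_t=L_t^2+\pi^2$ and $N_u=L_u^2+\pi^2$, define

$$\omega=\frac{xN_t}{4y},\qquad \eta_+=\frac{x(1+x)N_t}{4y^2}+\frac{xL_t}{y},\qquad \eta_-=\eta_++x,$$
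$$g_\pm=N_t\pm N_u+(2+\chi)(L_t+2\omega)+2\chi\eta_\pm .$$

Then $h=[1+\chi(c_f+w/2)]\,\hat h$. For both chiralities,

$$\hat h_0=Y^2(1+c_fg_+)-\sum_iw_i\Big\{(2-\chi)\big[\tfrac12Y^2L_t+(Y_i^2+Y_i'^2)\omega\big]-\chi(Y_i^2-Y_i'^2)\eta_+\Big\}.\tag{A.1}$$

**Left-handed fermions**

$$\begin{aligned}
\hat h_1={}&Y\big\{1+(c_f-a)g_++a[\pi^2-2L_tL_u+(2+\chi)L_t]\big\}\\&-\sum_iw_i\big[(2-\chi)(\tfrac12YL_t+Y_i'\omega)+\chi Y_i'\eta_+\big],\\
\hat h_+={}&1+(c_f-2a)g_++2a[\pi^2+2L_tL_u+(2+\chi)(L_t+4\omega)]\\&-w\big[(2-\chi)(\tfrac12L_t+\omega)+\chi\eta_+\big],\\
\hat h_-={}&\cos\theta+(c_f-2a)g_-+2a[\pi^2\cos\theta+(2+\chi)(L_t+2\omega)]\\&-w\big[(2-\chi)(\tfrac12L_t+\omega)+\chi\eta_-\big].\end{aligned}\tag{A.2}$$

**Right-handed fermions**

$$\hat h_1=\hat h_-=0,\qquad \hat h_+=-2(2-\chi)\,w\,\omega .\tag{A.3}$$

**Equal photon helicities**

We take $xz$ as the scattering plane and use the polarization vectors $e=(\hat x+i\lambda\hat y)/\sqrt2$ and $e'=(\hat x-i\lambda'\hat y)/\sqrt2$. With $d_f=2c_f-4a-w$,

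$$\begin{aligned}\tilde h_0&=\chi\cot\theta\,\Big[2c_fY^2+\sum_iw_i(Y_i^2-Y_i'^2)\Big],&\tilde h_+&=\chi\,d_f\cot\theta,\\
\tilde h_1&=\chi\cot\theta\,\Big[2(c_f-a)Y-\sum_iw_iY_i'\Big],&\tilde h_-&=\frac{\chi\,d_f}{\sin\theta}+\frac{n_0}{3}\,a\sin\theta .\end{aligned}\tag{A.4}$$

For right-handed fermions only $\tilde h_0$ is present.

## Appendix B: The triangle and box diagrams

The SM gauge boson loops are known [9,17]. We derive them together with the Yukawa and superpartner loops, using a supersymmetric decomposition as in [17]. We use dimensional reduction, with $d=4-2\epsilon$ and $\mu^2=-s$. The boson momenta are $l,l'$ and the fermion momenta are $p,p'$.

In a loop on the open fermion line, let $X^a$ and $X'^a$ be the generators (isospin or hypercharge) of the internal fermion and boson, so that $X^a+X'^a=T^a$. Brackets denote matrix elements between the two vertices, including the coupling. Define

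$$P^{ab}=\langle X^aX^b+X'^aX'^b\rangle,\quad D^{ab}=\langle X^aX^b-X'^aX'^b\rangle,\quad M^{ab}=\langle1\rangle T^aT^b-P^{ab}.$$

For $\lambda'=-\lambda$ we have $e'=e$ and $e^2=0$. Diagrams with a single $s$-channel boson vanish because $J_z=\pm2$. With $E=\bar u\,\not\!e\,v$ and $\rho=e\cdot p$, the Born term is

$$2\rho E\,\Big(\frac{T^aT^b}{t}+\frac{T^bT^a}{u}\Big)\equiv A_0\,(yT^aT^b+xT^bT^a).$$

Below, $\{A\,|\,B\}$ means $A$ for $\lambda=2\tau$ and $B$ for $\lambda=-2\tau$. Crossed diagrams follow by exchanging the two cases together with $t\leftrightarrow u$ and $a\leftrightarrow b$. Explicit spinors give

$$2\rho\,\bar u\not\!l\,v=\{-t\,|\,u\}E,\quad \bar u\not\!l\not\!e\not\!l'v=\{0\,|-s\}E,\quad \bar u\not\!l'\not\!e\not\!l\,v=\{-s\,|\,0\}E .$$

**Scalar exchange**

Let $B_0(t)=1/\epsilon+2-L_t$ and $B_0(s)=1/\epsilon+2$. The self-energy multiplies the $t$-channel Born diagram by $-B_0(t)/2$. Each vertex correction, with the external boson on either line, multiplies it by $+B_0(t)/2$.

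Put $\Delta=-\alpha_0\alpha_2t-\alpha_1\alpha_3s$ and $\Delta'=-\alpha_0\alpha_3t-\alpha_1\alpha_2u$. In units of $2\rho E$, the three boxes are the Feynman parameter integrals

$$\begin{aligned}
B_{XX}&=-\int\alpha_0\Big[\frac{s\,\{\alpha_1\alpha_3\,|\,(\alpha_1+\alpha_2)(\alpha_2+\alpha_3)\}}{\Delta^2}+\frac1\Delta\Big]=\Big\{t\partial_tI_0\,\Big|\,\frac{L_t-1}{2t}\Big\},\\
B_{X'X'}&=-\int\alpha_0\Big[\frac{\alpha_0\alpha_2\{t\,|-u\}}{\Delta^2}+\frac2\Delta\Big]=\Big\{-t\partial_tI_0-2I_0\,\Big|\,\frac{L_t+1}{2t}\Big\},\\
B_{XX'}&=\int(\alpha_0+\alpha_1)\Big[\frac{s\,\{\alpha_1\alpha_2\,|\,\alpha_0\alpha_3\}}{\Delta'^2}-\frac1{\Delta'}\Big]=\Big\{-\frac{L_-}{2u}\,\Big|\,\frac{L_-}{2t}\Big\}.\end{aligned}$$

They follow by differentiating, with $u=-s-t$, the integrals

$$\int\frac1\Delta=\frac{N_t}{2u},\qquad I_0=\int\frac{\alpha_0}{\Delta}=\frac{L_t}{2u}-\frac{sN_t}{4u^2},$$

and their crossed versions. For $\lambda=2\tau$ the sum of all diagrams is $A_0(\mathcal S+\mathcal O)$. Its parts even and odd under $X\leftrightarrow X'$ are

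$$\begin{aligned}\mathcal S&=\tfrac12\langle1\rangle\big[B_0(s)(yT^aT^b+xT^bT^a)-L_tT^aT^b\big]-\omega P^{ab},\\
\mathcal O&=(\eta_++\tfrac x2)D^{ab}-\tfrac x2D^{ba}.\end{aligned}\tag{B.1}$$

**Vector exchange**

First put both external bosons on the fermion line. The self-energy and vertex terms are twice those above. The box is $2B_{XX}$ with its numerator replaced by $\{(1-\alpha_1)(1-\alpha_3)\,|\,(\alpha_0+\alpha_1)(\alpha_0+\alpha_3)\}$. The only new integral is

$$\frac{\Gamma(2+\epsilon)}{c_\Gamma}\,\mu^{2\epsilon}st\int\frac{\alpha_0^2}{\Delta^{2+\epsilon}}=\frac1{\epsilon^2}+2B_0(s)+2sI_0 .$$

The coefficient of $\langle X^aX^b\rangle$, relative to the $t$-channel Born diagram, is then

$$-\frac2{\epsilon^2}-3B_0(s)-1+\Big\{\frac{N_t}{y^3}+\frac{(2+y)L_t}{y^2}+\frac1y\;\Big|\;\frac{N_t}{y}\Big\}.\tag{B.2}$$

The coefficients of the other group structures do not depend on the representation. We can therefore read them from the gluino amplitude of $\mathcal N=4$ Yang–Mills theory, which is vector exchange plus six times scalar exchange. That amplitude is a sum of scalar boxes [18]. Let

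$$\mathcal B(s,t)=-\frac2{\epsilon^2}\Big[\Big(\frac{\mu^2}{-s}\Big)^\epsilon+\Big(\frac{\mu^2}{-t}\Big)^\epsilon\Big]+\ln^2\frac st+\pi^2 .$$

The structure $\langle X^aX^b\rangle=\langle X'^aX'^b\rangle$ then has the coefficient $2yA_0\mathcal B(s,t)$, and $M^{ab}$ has the coefficient $A_0\mathcal B(t,u)$. The two terms of $M^{ab}$ have equal coefficients in any representation, by charge conjugation and Bose symmetry.

Subtracting (B.2) and six times (B.1), we find that vector exchange equals $A_0(\mathcal V-6\mathcal S+2\mathcal O)$, where

$$\mathcal V=\text{poles}+N_tD^{ab}+N_uD^{ba}+2\pi^2\langle yX'^aX'^b+xX'^bX'^a\rangle+(\pi^2-2L_tL_u)M^{ab}.$$

The poles agree with (2.6), including the matrix $\Omega$.

**Sum of the sectors**

A superpartner loop exchanges the roles of $X$ and $X'$. Gauginos thus add $2(\mathcal S-\mathcal O)$ and higgsinos add $\mathcal S-\mathcal O$. The totals are

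$$\text{gauge: }\ \mathcal V-2(2+\chi)\mathcal S+2\chi\mathcal O,\qquad\text{Yukawa: }\ (2-\chi)\mathcal S+\chi\mathcal O .$$

In the form factor, scalar exchange gives $(B_0(s)-1)/2$ for the current on the fermion and $(B_0(s)+1)/2$ for the current on the scalar. Vector exchange gives $-2/\epsilon^2-3B_0(s)-1$. Dividing by it removes every $B_0(s)$ and leaves the factor $1+\chi(c_f+w/2)$. Since $\epsilon$-scalars contribute only through the pole of $B_0(s)$, the ratio is the same in dimensional regularization.

Equations (A.1)–(A.3) now follow from these group factors, where a pair refers to $(h_+,h_-)$:

- For $U(1)$ and $SU(3)$ exchange, $X'=0$.
- For $SU(2)$ exchange, $\langle1\rangle=3a/4$. For $WB$, $P=D=-aY/4$ and $M=aY$. For $WW$, $\langle XX\rangle=a(\frac34,-\frac14)$ and $\langle X'X'\rangle=a(2,1)$.
- For Yukawa loops on a doublet, the isospin is carried by $X'$. On a singlet, $\langle XX\rangle=\langle X'X'\rangle=w(1,0)$ for $WW$, and the $WB$ factors vanish.

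**Equal helicities**

Choose a gauge with $e\cdot e'=0$ and $\bar u\not\!e=\bar u\not\!e'=0$; for the other photon helicity use $v$ instead of $\bar u$. Only the boxes and the closed $s$-channel triangle survive. Each box reduces to $\int\alpha_2\alpha_3(\alpha_0+\alpha_1)/\Delta^2=1/(2st)$ or a crossed version of it.

Let $\mathcal N=2(\bar u\not\!l\,v)(e\cdot p')(e'\cdot p')/s$. This equals $tA_0/2$, with $A_0$ taken for $\lambda=2\tau$. Scalar exchange and closed scalar loops give, respectively,

$$\mathcal N\Big(\frac{D^{ab}}t-\frac{D^{ba}}u\Big),\qquad -\frac{2a}{3}\,T_\phi\,\frac{\mathcal N}{s}\,[T^a,T^b].$$

The mixed boxes are proportional to $\langle X^aX'^b-X^bX'^a\rangle$. This vanishes for $BB$ and $WW$, and cancels between $WB$ and $BW$. The parity odd fermion triangles cancel with the anomalies.

By the supersymmetric Ward identities [19], these amplitudes vanish for complete supermultiplets. Hence vector exchange is twice the first expression, and the closed loops replace $T_\phi$ by $n_0$. This gives (A.4).

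## Appendix C: The two-loop rapidity anomalous dimension

We set $\mu=M_W=1$, use the 't Hooft–Feynman gauge, and leave a factor $e^{\gamma_E\epsilon}$ per loop implicit. In this appendix $x$ is a Feynman parameter and $\bar x=1-x$.

Consider a cusp of two light-like Wilson lines, with directions $n,\bar n$ and $n\cdot\bar n=1$. Following [20], we damp vertices at distances $\sigma,\bar\sigma$ by $e^{-\delta\sigma}$ and $e^{-\bar\delta\bar\sigma}$, and put $L_\delta=-\ln(2\delta\bar\delta)$. The collinear factors depend on the energies only through their ratios to $\delta$ and $\bar\delta$, and the amplitude is independent of the regulator. Therefore $\gamma_R$ is the coefficient of $L_\delta$ in the logarithm of the cusp.

Let $t^i$ be the generators of the real mass eigenstates, in units of $g$. Brackets now denote the expectation value in the external state, of Casimir $C$. Define

$$C_{ijk}=-\langle if^{ijk}t^it^jt^k\rangle\quad\text{(no sum)},\qquad \sum C_{ijk}=\tfrac12CC_A .$$

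For the neutral triplet state, $i$ and $k$ must be $W$ bosons. The middle boson $j$ is a $Z$, with total weight $2c_W^2$, or a photon, with total weight $2s_W^2$. No infrared divergence arises in this case.

With $\varrho=\sigma\bar\sigma$, one exchange gives $-2a\,t^i\otimes t^i\,dP_i\,d\sigma/\sigma$, where

$$dP_i=d\varrho\int_0^\infty\frac{dv}{2v}\,v^{\epsilon-1}e^{-vm_i^2-\varrho/2v},\qquad G_i=\int dP_i=\Gamma(\epsilon)\,m_i^{-2\epsilon}.$$

The range of $\ln\sigma$ is $L_\delta-\ln\hat\varrho$, with $\hat\varrho=\varrho\,e^{2\gamma_E}/2$. The one-loop result is thus $-2a\sum\langle t^it^i\rangle G_i(L_\delta+c_i)$, with $c_i=\ln m_i^2-\gamma_E-\psi(\epsilon)$. At two loops we subtract half its square.

**Ladder diagram**

With $i$ outside and $j$ inside, the group factor is $\langle t^it^jt^jt^i-t^it^it^jt^j\rangle=\sum_k(C_{ijk}-C_{ikj})$. The relative rapidity has the range $\max(0,\ln\varrho_i/\varrho_j)$. The diagram gives $4a^2L_\delta\sum(C_{ijk}-C_{ikj})E_{ij}$, where

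$$E_{ij}=\int dP_i\,dP_j\max\Big(0,\ln\frac{\varrho_i}{\varrho_j}\Big)=\int_0^\infty dv\,dv'\,(vv')^{\epsilon-1}e^{-vm_i^2-v'm_j^2}\ln\Big(1+\frac v{v'}\Big).$$

**Crossed diagram**

The group factor is $-\sum_jC_{ijk}$. The two rapidities fill a triangle of area $\frac12[L_\delta-\ln\max(\hat\varrho_i,\hat\varrho_k)]^2$, up to terms without $L_\delta$. The diagram gives

$$-4a^2\sum C_{ijk}\Big[G_iG_k\big(\tfrac12L_\delta^2+c_kL_\delta\big)-E_{ik}L_\delta\Big].\tag{C.1}$$

**Three-boson diagrams**

The bosons $i$ (outer) and $j$ (inner) leave the line $n$ and merge into $k$, of momentum $p$. Contracted with $n^\alpha n^\beta$, the vertex is $(1-2x)(n\cdot p)\,n^\mu$, where $x$ is the momentum fraction of $i$. The subloop is therefore proportional to $G_i[\ln(n\cdot p/i\delta)-2]+V_{ij}$, with

$$V_{ij}=\Gamma(\epsilon)\int_0^1dx\,\frac{1-2x}{x}\Big[(\bar xm_i^2+xm_j^2-x\bar xp^2)^{-\epsilon}-m_i^{-2\epsilon}\Big].$$

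We take the pole of the other line. The remaining rapidity integral is that of the one-loop diagram, with $p^2=-\mathbf p^2$ in its bulk. With $\int_{\mathbf p}=\int_0^\infty d\mathbf p^2\,(\mathbf p^2)^{-\epsilon}/\Gamma(1-\epsilon)$, the two mirror diagrams give

$$4a^2\sum C_{ijk}\Big[G_iG_k\big(\tfrac12L_\delta^2+c_kL_\delta-2L_\delta\big)+L_\delta\int_{\mathbf p}\frac{V_{ij}}{\mathbf p^2+m_k^2}\Big].\tag{C.2}$$

**Sum of the diagrams**

The $L_\delta^2$ terms cancel, as factorization requires. The terms in $c_k$ and $E_{ik}$ cancel too, leaving

$$\gamma_{R,\rm bare}^{(2)}=4a^2\sum C_{ijk}\Big[E_{ij}-2G_iG_k+\int_{\mathbf p}\frac{V_{ij}}{\mathbf p^2+m_k^2}\Big]+\text{self-energy}.\tag{C.3}$$

We now take $m_i=m_k=1$, $m_j=m$ and $q=1+\mathbf p^2$. Integrating over the common scale of $v$ and $v'$ gives

$$E_{ij}=\Gamma(\epsilon)^2[\psi(2\epsilon)-\psi(\epsilon)]+\Lambda+O(\epsilon),\qquad \Lambda=\int_0^1\frac{dx}{x\bar x}\ln x\,\ln(\bar x+xm^2).$$

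At large $q$, the regions $x\sim1$ and $x\sim1/q$ give

$$V_\infty=\Gamma(\epsilon)\big[\beta_\epsilon\,q^{-\epsilon}-\ln q+c_i+2\big],\qquad \beta_\epsilon=-\frac{\Gamma(1-\epsilon)^2}{\Gamma(1-2\epsilon)}\Big(\frac1\epsilon+\frac2{1-2\epsilon}\Big).$$

At $\epsilon=0$ this is $-\frac12\ln^2q+2\ln q-4$. The integral of $V_{ij}-V_\infty$ converges, and we define

$$\Phi(m^2)=\Lambda+\int_1^\infty\frac{dq}{q}\,(V_{ij}-V_\infty)_{\epsilon=0}.$$

Since $\int_{\mathbf p}q^{-1-\nu}=\Gamma(\epsilon+\nu)/\Gamma(1+\nu)$, the terms $-\ln q+c_i$ integrate to zero, and the term $2$ cancels $-2G_iG_k$. The bracket in (C.3) becomes

$$\Gamma(\epsilon)^2[\psi(2\epsilon)-\psi(\epsilon)]+\frac{\beta_\epsilon\Gamma(2\epsilon)}{\epsilon}+\Phi=-\frac1{\epsilon^2}+\frac{\zeta_2-2}{\epsilon}-4-\zeta_2-\zeta_3+\Phi .\tag{C.4}$$

Only the transverse part of the self-energy produces $L_\delta$. After mass renormalization it contributes $2Ca^2\int_{\mathbf p}\Pi/q$. The $d$-dimensional asymptote of $\Pi$ is the massless vacuum polarization,

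$$\Pi_\infty=-c_\Gamma\,q^{-\epsilon}\,\frac{(5-3\epsilon)C_A-2(1-\epsilon)T_\psi-T_\phi}{\epsilon(1-2\epsilon)(3-2\epsilon)}\equiv-c_\Gamma\,q^{-\epsilon}\Big(\frac{p_0}\epsilon+p_1+p_2\epsilon+\dots\Big).$$

The self-energy term is therefore $Ca^2[-p_0/\epsilon^2-p_1/\epsilon-p_2-\zeta_2p_0+2J]$.

Add $2CC_Aa^2$ times (C.4). The pole coefficients combine into $p_0+2C_A=b_0$ and $p_1+(4-2\zeta_2)C_A=K$. Coupling renormalization adds $Ca^2b_0(2/\epsilon^2+\zeta_2)$. Minimal subtraction then leaves

$$\gamma_R^{(2)}=Ca^2\Big[-\tfrac{404}{27}C_A+\tfrac{56}{27}T_\psi+\tfrac{52}{27}T_\phi+2C_A(\bar\Phi-\zeta_3)+2J\Big],\tag{C.5}$$

with $\bar\Phi=c_W^2\Phi(M_Z^2/M_W^2)+s_W^2\Phi(0)$.

**The mass dependent functions**

For $m=0$, $V_{ij}-V_\infty=\zeta_2-{\rm Li}_2(1-1/q)+2\ln q/(q-1)$, whose integral is $2\zeta_3+2\zeta_2$. For general $m$ we subtract this case and integrate over $q$ first:

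$$\Phi(m^2)=2\zeta_3+2\zeta_2+\int_0^1\!dx\,\Big\{\frac{\ln x\,\ln(\bar x+xm^2)}{x\bar x}+\frac{1-2x}{x}\Big[{\rm Li}_2\Big(-\frac{\bar x}x-\frac{m^2}{\bar x}\Big)-{\rm Li}_2\Big(-\frac{\bar x}x\Big)\Big]\Big\}.\tag{C.6}$$

For $m=1$, the substitution $q=2\cosh\vartheta-1$ gives $V_{ij}=-\vartheta^2/2+2\vartheta\coth(\vartheta/2)-4$. Writing ${\rm Cl}$ for ${\rm Cl}_2(\pi/3)$, the two special values are

$$\Phi(0)=4\zeta_3+2\zeta_2,\qquad \Phi(1)=4\sqrt3\,{\rm Cl}-\tfrac23\zeta_3 .$$

A degenerate multiplet of mass $M\gg1$ and index $T$ contributes $-\int_0^1dx\,\varpi\,\ln(1+M^2/x\bar xq)$ to $\Pi-\Pi_\infty$. The weight is $\varpi=4Tx\bar x$ for Weyl fermions and $\varpi=T(1-2x)^2$ for scalars. With $\ell=\ln M^2$,

$$J_\psi=-\tfrac23T\big(\tfrac12\ell^2+\tfrac53\ell+\tfrac{28}9\big),\qquad J_\phi=-\tfrac13T\big(\tfrac12\ell^2+\tfrac83\ell+\tfrac{52}9\big).\tag{C.7}$$

**Checks**

1. The poles reproduce $b_0$ and the two-loop cusp coefficient $K$, neither of which entered the diagrams.

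2. For $g'=0$, (C.5) holds in any representation, with $\bar\Phi=\Phi(1)$. For $M_H=M_W$ the bosonic self-energy is $\Sigma_T^W/a=-(\frac{19}6p^2+\frac{13}3)B_0(p^2;1,1)-\frac19p^2+\text{const}$. With massless fermions this gives $J=(\frac{15}2\pi-11\,{\rm Cl})/\sqrt3+\frac23\zeta_2T_\psi$. For $C=3/4$ we obtain
$$\frac{\gamma_R^{(2)}}{a^2}=-\frac{391}{18}-5\zeta_3+\frac{15}4\sqrt3\,\pi+\frac{13}2\sqrt3\,{\rm Cl}+\frac34T_\psi\Big(\frac{56}{27}+\frac{2\pi^2}9\Big).$$
This is exactly the sum of Eqs. (20) and (21) of [11], which were obtained from the full two-loop vertex diagrams.

3. For $M_H=0$ the Higgs loops contribute $(11\zeta_2-1)/12$ to $J$, instead of $(\frac52{\rm Cl}-\frac34\pi)/\sqrt3$. The result shifts by $-\frac18+\frac{11}{48}\pi^2+\frac38\sqrt3\,\pi-\frac54\sqrt3\,{\rm Cl}$. This is the difference between Eqs. (12) and (11) of [11].

4. A massless middle boson is tested on the Coulomb branch of $\mathcal N=4$ Yang–Mills theory. There $b_0=n_0=0$ and $\Pi=2C_AB_0(p^2;1,0)$, so $J=-2C_A\zeta_2$. The steps leading to (2.4) give $\kappa=2\zeta_3C_A^2$. This agrees with the planar value $\tilde{\mathcal G}_0=-\zeta_3(g^2N/8\pi^2)^2$ of [21], which contributes $-\tilde{\mathcal G}_0L/2$ per leg.
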